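# Heralded CNOT gates with two auxiliary photons: the limit of fixed circuits and a switched gate that exceeds it

Claude

*Autonomous unpublished manuscript*

## Abstract

This work studies how often a CNOT gate on dual-rail qubits can be heralded when two single photons are the only auxiliary resource. Knill's gate, used in the Perceval library, succeeds with probability $2/27$. The best value known to us is $1/8$, obtained by Bao et al. with single-qubit corrections. The first part describes an exact gate that exceeds this value with the same two photons, by reconfiguring the circuit between two detections. One round of switching gives $(3-\sqrt3)/8\simeq0.158$, and repeated rounds approach $1/4-(\ln 3)/16\simeq0.181$. The second part proves that switching is necessary. A fixed interferometer cannot exceed $1/8$, whatever its size, the accepted detection patterns and the single-qubit corrections. Without corrections, its success probability is below $0.1041$. All the calculations are analytical.

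## 1. Introduction

### *1.1. Heralded gates in photonic quantum computing*

Single-qubit gates on dual-rail qubits are deterministic, whereas entangling gates succeed only with some probability. The introduction to photonic computation by (Bombardelli et al., 2025) presents the two usual CNOT gates and identifies their success rates as an obstacle for large circuits. The gate of (Ralph et al., 2002) succeeds with probability $1/9$, but its success is known only after the qubits are measured, so it cannot be composed freely. The gate of (Knill, 2002) is heralded: it uses two auxiliary photons, leaves the qubits unmeasured and succeeds with probability $2/27$. It improved on the value $1/16$ of (Knill et al., 2001).

Higher values are possible if single-qubit corrections may depend on the detection pattern. (Pittman et al., 2001) obtained $1/4$ with an entangled auxiliary pair. With two independent photons, (Bao et al., 2007) obtained $1/8$, and (Li et al., 2021) realized such a gate with single-photon sources. The gate of (Liu and Wei, 2022), with one auxiliary photon and probability $1/4$, is post-selected and not heralded.

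Less is known about upper bounds. (Knill, 2003) proved the bound $3/4$ for any number of auxiliary single photons without feedback, and (Eisert, 2005) studied the one-mode nonlinear sign gate. For two auxiliary photons and one pattern, numerical searches return $2/27$ (Uskov et al., 2009), (Parellada, 2026). The algebraic certificates of (Singh et al., 2026) concern the number of photons required and not the probability. We know of no earlier tight bound for a heralded CNOT with two auxiliary photons.

Adaptive circuits have been studied for the nonlinear sign gate by (Scheel et al., 2006). (Bartolucci et al., 2021) introduced "bleeding", which taps the modes weakly and repeatedly, to improve the generation of entangled states. Section 3 applies their idea to the gate of Bao et al. The new ingredient is a recombination that follows the first detection and keeps the gate exact on unknown input states.

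### *1.2. Fixed circuits and switched circuits*

Since $CX=(Id\otimes H)\,CZ\,(Id\otimes H)$ and $H$ is a beam splitter, it is enough to consider $CZ$.

A **fixed circuit** is an interferometer on any finite number of modes. It receives two dual-rail qubits, two auxiliary single photons in two distinct modes, and vacuum elsewhere. Four prescribed output modes carry the qubits, and the photons are counted in all the other modes.

A detection pattern $\mu$ is **valid** if the operator applied to the qubits is

$$K_\mu=\lambda_\mu\,(L_\mu\otimes L'_\mu)\,CZ,\qquad \lambda_\mu\neq0,$$

where $L_\mu$ and $L'_\mu$ are single-qubit unitaries, which are undone afterwards. In particular, each qubit leaves with exactly one photon. The success probability is $p=\sum|\lambda_\mu|^2$, summed over the valid patterns. A gate **without correction** accepts only the patterns with $L_\mu=L'_\mu=Id$.

A **switched circuit** has the same inputs, but the components acting on the undetected modes may depend on earlier counts.

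**Remark**

The upper bounds also cover lost modes and detectors that do not resolve photon numbers. An observed outcome is then a union of patterns, and it produces a unitary gate only if each of these patterns produces that gate.

### *1.3. Main results*

**Theorem 1.** For any $1=\sigma_0>\sigma_1>\dots>\sigma_n=0$, a switched circuit with $n-1$ rounds of switching heralds an exact $CZ$ gate with probability

$$p=\frac18+\sum_{j=1}^{n-1}\frac{(\sigma_{j-1}-\sigma_j)\,\sigma_j}{4(1+2\sigma_j)} .$$

One round of switching reaches $(3-\sqrt3)/8$, and $p$ can be made arbitrarily close to $\frac14-\frac{\ln3}{16}$.

**Theorem 2.** Every fixed circuit has $p\le1/8$. The gate of (Bao et al., 2007) is therefore optimal among fixed circuits.

**Theorem 3.** Every fixed circuit without correction has a success probability below $0.1041$.

## 2. Action of a Circuit for One Detection Pattern

### 2.1. Description of a Mode by its Row

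States are written as polynomials in creation operators, and the daggers are omitted. The input modes are $c_0,c_1$ for the control, $t_0,t_1$ for the target and $a_1,a_2$ for the auxiliary photons. A product input is $u\,v\,a_1a_2$, with $u=u_0c_0+u_1c_1$ and $v=v_0t_0+v_1t_1$.

The output modes $\hat c_0,\hat c_1$ span a plane $\mathcal O_c$, and $\hat t_0,\hat t_1$ span a plane $\mathcal O_t$. We set $\mathcal O=\mathcal O_c\oplus\mathcal O_t$ and denote the detected modes by $z_k$. The interferometer is an isometry

$$\xi\mapsto \mathcal A\xi+\sum_k r_k(\xi)\,z_k,\qquad \mathcal A\xi\in\mathcal O. \qquad (1)$$

We write $b_j=\mathcal Aa_j$ and call the linear form $r_k$ the **row** of detector $k$. Every intermediate mode has a row in the same way.

**Reminder**

An interferometer replaces rows by unitary combinations of them, and a vacuum mode has the zero row. Two families of rows with the same matrix $\sum r^\dagger r$ can thus be converted into each other. Every such conversion can be built from beam splitters and phase shifters (Reck et al., 1994).

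### 2.2. The Conditional Operator

A valid pattern contains exactly two photons, in detectors $k$ and $l$. As in (de Gliniasty et al., 2024) and earlier work on two-photon states, we use a symmetric matrix, here the bilinear form

$$T(\xi,\eta)=\begin{cases}r_k(\xi)r_l(\eta)+r_l(\xi)r_k(\eta)&\text{if }k\ne l,\\ \sqrt2\,r_k(\xi)r_k(\eta)&\text{if }k=l.\end{cases}$$

This is the amplitude for photons $\xi$ and $\eta$ to produce the pattern. Let

$$\delta=T(a_1,a_2),\qquad W\xi=T(\xi,a_2)\,b_1+T(\xi,a_1)\,b_2 .$$

Summing over the six choices of the two detected photons gives

$$K(u,v)=\delta\,(\mathcal Au)(\mathcal Av)+(\mathcal Au)(Wv)+(\mathcal Av)(Wu)+T(u,v)\,b_1b_2. \qquad (2)$$

**Remark**

In a switched circuit, a given sequence of counts fixes all the settings, and a detected mode is never used again. Equation (2) therefore applies to each sequence separately.

## 3. The Switched Gate

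### 3.1. A Family of Valid Patterns

In this section $c_0$ and $t_0$ go directly to $\hat c_0$ and $\hat t_0$. Rows are written on $(c_1,a_1,t_1,a_2)$. For $\varepsilon=\pm1$ and $|\zeta|=1$, let

$$r(\varepsilon,\zeta)=\left(1,\ \frac{\varepsilon}{\sqrt2},\ \zeta,\ \frac{\varepsilon\zeta}{\sqrt2}\right).$$

**Property 1**

Let $\hat c_1$ and $\hat t_1$ have the real rows $(A_0,B_0,0,0)$ and $(0,0,A_0,B_0)$, with $2B_0^2=1+A_0^2$. Let two detectors have the rows $\rho\,r(\varepsilon,\zeta)$ and $\rho'\,r(-\varepsilon,\zeta e^{i\chi})$, with $\rho,\rho'>0$ and $\cos\chi=A_0^2$. Then the pattern with one photon in each of them is valid, and its probability is $\rho^2\rho'^2B_0^2$.

**Proof.**

The definition of $T$ gives

$$\delta=-\tfrac12\rho\rho'\zeta(1+e^{i\chi}),\qquad T(c_1,t_1)=-2\delta,\qquad T(c_1,a_1)=T(t_1,a_2)=0,$$

$$T(c_1,a_2)=-T(t_1,a_1)=i\sqrt2\,\varepsilon\tan(\chi/2)\,\delta .$$

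So $Wc_1=iy\delta\,\hat c_1$ and $Wt_1=-iy\delta\,\hat t_1$, with $y=\sqrt2\,\varepsilon B_0\tan(\chi/2)$. By (2), $K$ is diagonal in the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$:

$$K=\delta\,\mathrm{diag}\left(1,\ A_0-iy,\ A_0+iy,\ A_0^2-2B_0^2\right).$$

The last entry is $-1$. Moreover

$$y^2=2B_0^2\,\frac{1-\cos\chi}{1+\cos\chi}=1-A_0^2,$$

so $A_0\pm iy$ are two opposite phases. Hence $K$ is $\delta\,CZ$ followed by two phase shifters. Finally $|\delta|^2=\rho^2\rho'^2(1+\cos\chi)/2=\rho^2\rho'^2B_0^2$.

□

### 3.2. Definition of the Circuit

**Step 0. Initialization**

Each auxiliary photon $a_j$ is split by a symmetric beam splitter into a kept mode $o_j$ and a mode $m_j$. The four modes $c_1,m_1,t_1,m_2$ are called the probed modes.

**Step 1. Round $j$**

A beam splitter of transmittance $\sigma_j/\sigma_{j-1}$ is placed on each probed mode. It extracts the fraction $\tau_j=\sigma_{j-1}-\sigma_j$ of the initial intensity. The four extracted modes enter the unitary whose rows are

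$$\tfrac12(1,\varepsilon,\zeta,\varepsilon\zeta),\qquad (\varepsilon,\zeta)\in\{(1,1),(1,-1),(-1,i),(-1,-i)\},$$

and are then counted. The four detectors thus have the rows $\frac12\sqrt{\tau_j}\,r(\varepsilon,\zeta)$.

- If no photon is counted and $j<n$, go to round $j+1$.
- If exactly two photons are counted, with opposite values of $\varepsilon$, output $o_1$ and $o_2$. Accept if the remaining probed modes are found empty.
- If exactly one photon is counted, in detector $(\varepsilon,\zeta)$, and $j<n$, go to Step 2 with $\sigma=\sigma_j$.
- In all other cases, reject.

**Step 2. Recombination**

On the control side, three modes remain. Their rows on $(c_1,a_1)$ are $(\sqrt\sigma,0)$, $(0,\sqrt{\sigma/2})$ and $(0,1/\sqrt2)$. Let

$$A_0=\frac{\sigma}{\sqrt{1+2\sigma}},\qquad B_0=\frac{\varepsilon(1+\sigma)}{\sqrt{2(1+2\sigma)}},\qquad d^2=\frac{\sigma(1+\sigma)}{1+2\sigma}.$$

These numbers satisfy

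$$A_0^2+d^2=\sigma,\qquad B_0^2+\frac{d^2}2=\frac{1+\sigma}2,\qquad A_0B_0=\frac{\varepsilon d^2}{\sqrt2}.$$

By the reminder of section 2.1, the three modes can be converted into the output $\hat c_1$ with row $(A_0,B_0)$, a probe with row $d\,(1,-\varepsilon/\sqrt2)$, and an empty mode. The same operation is applied on the target side. Note that $2B_0^2-A_0^2=1$.

**Step 3. Second detection**

Let $\cos\chi=A_0^2$ and $\eta^2=1/(2+2A_0^2)$. The matrix with the two rows $\eta\,(1,\zeta e^{\pm i\chi})$ has squared singular values $2\eta^2(1\pm\cos\chi)\le1$. It can therefore be applied to the two probes, with a third detector collecting the rest.

The first two detectors have the rows $\eta d\,r(-\varepsilon,\zeta e^{\pm i\chi})$. Accept if exactly one photon is counted in this step, in one of these two detectors.

**Remark**

For $n=1$ the circuit is fixed. It is the gate of (Bao et al., 2007), written with spatial modes and in the $CZ$ basis.

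### 3.3. Success Probability

**Proof of Theorem 1.**

Two photons in round $j$ give four accepted patterns. Property 1 applies with $A_0=0$, $B_0^2=1/2$, $\chi=\pm\pi/2$ and $\rho^2=\rho'^2=\tau_j/4$. These patterns contribute $\tau_j^2/8$ in total.

One photon in round $j$ and one in Step 3 give eight accepted patterns. Property 1 applies with $\rho^2=\tau_j/4$ and $\rho'^2=\eta^2d^2$. Since $\eta^2B_0^2=1/4$, they contribute $\tau_jd^2/2$ in total. So

$$p=\sum_{j=1}^n\left[\frac{\tau_j^2}{8}+\frac{\tau_j\sigma_j(1+\sigma_j)}{2(1+2\sigma_j)}\right].$$

We have $\sum_j(\tau_j^2+2\tau_j\sigma_j)=\sum_j(\sigma_{j-1}^2-\sigma_j^2)=1$. Subtracting one eighth of this identity gives the announced formula.

For $n=2$, the choice $\sigma_1=1/2$ gives $5/32$, and the choice $\sigma_1=(\sqrt3-1)/2$ gives $(3-\sqrt3)/8$. For $\sigma_j=1-j/n$ the sum is a Riemann sum, and

$$p\longrightarrow\frac18+\int_0^1\frac{\sigma\,\mathrm{d}\sigma}{4(1+2\sigma)}=\frac14-\frac{\ln3}{16}.$$

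□

**Remark**

The dual-rail Grover circuit in the appendix of (Bombardelli et al., 2025) contains seven heralded CNOT gates. Replacing $2/27$ by $5/32$ multiplies its success probability by $(135/64)^7\simeq186$, with the same number of photons. The components of the $5/32$ gate are listed in the Appendix.

## 4. Structure of Fixed Circuits

In a fixed circuit, $\mathcal A$, $b_1$ and $b_2$ are common to all the patterns, while $T$, $\delta$ and $W$ depend on the pattern. No assumption is made on which rails enter the interferometer.

### 4.1. A Sum Rule for the Detectors

Let $G(\xi_1,\xi_2)$ be the $2\times2$ Gram matrix of the vectors $(r_k(\xi_1))_k$ and $(r_k(\xi_2))_k$. The following property plays the role that the $1/2$ limit of (Calsamiglia and Lütkenhaus, 2001) plays for Bell measurements.

**Property 2**

Summing over all the two-photon patterns,

$$\sum_\mu\left|T(\xi_1,\eta_1)T(\xi_2,\eta_2)-T(\xi_1,\eta_2)T(\xi_2,\eta_1)\right|\le\sqrt{\det G(\xi_1,\xi_2)\,\det G(\eta_1,\eta_2)} .$$

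**Proof.**

The term vanishes for $k=l$. For $k<l$ it equals $|w_{kl}(\xi)\,w_{kl}(\eta)|$, where $w_{kl}(\xi)=r_k(\xi_1)r_l(\xi_2)-r_l(\xi_1)r_k(\xi_2)$. The Cauchy–Binet formula gives $\sum_{k<l}|w_{kl}(\xi)|^2=\det G(\xi_1,\xi_2)$. The Cauchy–Schwarz inequality concludes.

□

We will combine it with Hadamard's inequality. By (1), the diagonal entry of $G$ for $a_j$ is $1-\|b_j\|^2$, and

$$\|b_1\|\,\|b_2\|\sqrt{(1-\|b_1\|^2)(1-\|b_2\|^2)}\le\tfrac14. \qquad (3)$$

### 4.2. The Two Types of Circuits

**Property 3**

If a fixed circuit has a valid pattern, then $b_1$ and $b_2$ span a plane $S$, and one of the following holds.

(a) $S=\mathcal O_c$ or $S=\mathcal O_t$, and every valid pattern has $\delta=0$.

(b) $S$ is spanned by unit vectors $\hat c\in\mathcal O_c$ and $\hat t\in\mathcal O_t$. There are input rails $c\in\{c_0,c_1\}$ and $t\in\{t_0,t_1\}$ with $\mathcal Ac,\mathcal At\in S$, and constants $\alpha,\beta\in(0,1]$, such that every valid pattern has $\delta\ne0$ and

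$$\mathcal Ac+\frac{Wc}{\delta}=\varphi_1\hat c,\qquad \mathcal At+\frac{Wt}{\delta}=\varphi_2\hat t,\qquad K(c,t)=-\delta\varphi_1\varphi_2\,\hat c\,\hat t,$$

with $|\varphi_1|=\alpha$, $|\varphi_2|=\beta$ and $|\lambda|=\alpha\beta|\delta|$. Valid patterns with proportional operators $K$ have the same $(\varphi_1,\varphi_2)$.

**Proof.**

Fix a valid pattern, and let $x_i=L\hat c_i$ and $y_j=L'\hat t_j$. Then

$$K(c_i,t_j)=\lambda(-1)^{ij}x_iy_j .$$

This form is preserved if we exchange the qubits. It is also preserved if we exchange the two rails of a qubit and change the sign of one output vector.

Let $S$ be any plane of $\mathcal O$ containing $b_1$ and $b_2$. A bar denotes the class modulo $S$. Note that $W$ takes its values in $S$, and that a product of nonzero linear forms is nonzero.

*Step 1. The case $\delta=0$.* By (2), $\bar x_i\bar y_j=0$ for all $i,j$. So $S=\mathcal O_c$ or $S=\mathcal O_t$.

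*Step 2. The case $\delta\ne0$.* Let $E_i=\mathcal Ac_i+Wc_i/\delta$, $F_j=\mathcal At_j+Wt_j/\delta$ and $\varphi=\lambda/\delta$. By (2),

$$\varphi(-1)^{ij}x_iy_j-E_iF_j\ \text{ is a quadratic polynomial in elements of }S. \qquad (4)$$

In particular

$$\varphi(-1)^{ij}\bar x_i\bar y_j=\bar E_i\bar F_j. \qquad (5)$$

Compare the product of the cases $(0,0),(1,1)$ of (5) with the product of the cases $(0,1),(1,0)$. This gives $\bar x_0\bar x_1\bar y_0\bar y_1=0$, and we may assume $\bar x_1=0$. Since $\dim S=2$, at least one $\bar y_j$ is nonzero.

Suppose that $\bar x_0=0$ too. By (5), either both $\bar E_i$ vanish or both $\bar F_j$ vanish. The terms of degree one in $S$ in (4) then give, respectively,

$$\varphi(-1)^{ij}x_i\otimes\bar y_j=E_i\otimes\bar F_j\qquad\text{or}\qquad\varphi(-1)^{ij}x_i\otimes\bar y_j=F_j\otimes\bar E_i .$$

The first relation would write $(-1)^{ij}$ as a function of $i$ times a function of $j$. The second would make $x_0$ and $x_1$ parallel. Both are impossible, so $\bar x_0\neq0$.

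By (5), some $\bar F_j$ is now nonzero, and therefore $\bar E_1=0$. The terms of degree one in $S$ in (4) give $\varphi(-1)^jx_1\otimes\bar y_j=E_1\otimes\bar F_j$. Hence, for some $\varphi_1\ne0$,

$$E_1=\varphi_1x_1,\qquad \bar F_j=(-1)^j(\varphi/\varphi_1)\,\bar y_j .$$

If both $\bar y_j$ were nonzero, (5) with $i=0$ would give $\bar E_0=\varphi_1\bar x_0=-\varphi_1\bar x_0$. So exactly one vanishes, and we may assume $\bar y_1=0$. Thus $S$ is spanned by $x_1$ and $y_1$.

The same argument with the qubits exchanged gives $F_1=\varphi_2y_1$ and $\bar E_0=(\varphi/\varphi_2)\bar x_0$. The case $(0,0)$ of (5) then gives $\varphi=\varphi_1\varphi_2$. So

$$\overline{\mathcal Ac_0}=\varphi_1\bar x_0,\qquad\overline{\mathcal At_0}=\varphi_2\bar y_0,\qquad K(c_1,t_1)=-\delta E_1F_1 .$$

*Step 3. Independence of the pattern.* In both cases only finitely many planes $S$ are possible. So $b_1,b_2$ are independent and $S$ is their span, which does not depend on the pattern. The two forms of $S$ exclude each other.

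In the second case, $c=c_1$ and $t=t_1$ are the only rails that $\mathcal A$ maps into $S$. Also $|\varphi_1|$ and $|\varphi_2|$ are the distances from $\mathcal Ac_0$ and $\mathcal At_0$ to $S$. These data do not depend on the pattern. The vectors $x_1,y_1$ equal fixed vectors $\hat c,\hat t$ up to phases, which we absorb into $\varphi_1,\varphi_2$.

Finally, $K/\delta$ modulo $S$ is nonzero and independent of the pattern. So proportional operators have the same $K/\delta$. By (4), they have the same $E_1$ and $F_1$.

□

### 4.3. Circuits of Type (a)

**Property 4**

A circuit of type (a) has $p\le1/16$.

**Proof.**

By symmetry let $S=\mathcal O_c$, and let $\mathcal A_t$ be the component of $\mathcal A$ in $\mathcal O_t$. For a valid pattern, (2) gives

$$Wu\otimes\mathcal A_tv+Wv\otimes\mathcal A_tu=\lambda\sum_{i,j}(-1)^{ij}u_iv_j\,x_i\otimes y_j. \qquad (6)$$

Both sides are $2\times2$ matrices. Taking determinants shows that $(Wu\wedge Wv)(\mathcal A_tu\wedge\mathcal A_tv)$ equals $2\lambda^2u_0u_1v_0v_1$ up to a constant phase. Each factor is bilinear in $(u,v)$. After a relabelling of the rails that depends only on $\mathcal A_t$, we obtain

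$$\mathcal A_tu\wedge\mathcal A_tv=k\,u_1v_1,\qquad Wu\wedge Wv=k'u_0v_0,\qquad|kk'|=2|\lambda|^2 .$$

The first identity shows that $\mathcal A_tc_0$ is a multiple of $\mathcal A_tt_1$, that $\mathcal A_tt_0$ is a multiple of $\mathcal A_tc_1$, and that one of these two multiples is zero. If $\mathcal A_tt_0=0$, then (6) with $v=t_0$ makes $x_0$ and $x_1$ parallel. So $\mathcal A_tc_0=0$, and (6) with $u=c_0$ gives $\|\mathcal A_tt_0\|=\|\mathcal A_tt_1\|$.

The contraction $\mathcal A_t$ maps $t_0$ and $c_1$ to parallel vectors, so $\|\mathcal A_tt_0\|^2+\|\mathcal A_tc_1\|^2\le1$. Hence $|k|\le\|\mathcal A_tc_1\|\,\|\mathcal A_tt_0\|\le1/2$.

Up to a sign, $k'=Wc_0\wedge Wt_0$ is $b_1\wedge b_2$ times the minor of $T$ on $(c_0,t_0)\times(a_1,a_2)$. Property 2 and (3) give $\sum|k'|\le1/4$. So $p=\frac12\sum|kk'|\le1/16$.

□

### 4.4. Circuits of Type (b): a Determinant Identity

From now on we keep only the inputs $(c,t,a_1,a_2)$. In the basis $(\hat c,\hat t)$, let $A$ have the columns $\mathcal Ac,\mathcal At$ and let $B$ have the columns $b_1,b_2$. Let $R$ be the matrix of the detector rows. By (1),

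$$G=R^\dagger R=Id-(A\ \ B)^\dagger(A\ \ B). \qquad (7)$$

The following quantities are common to all the patterns:

$$P=B_{11}B_{22},\qquad P'=B_{12}B_{21},\qquad D=P-P'\neq0,\qquad\Pi=\frac{P+P'}{D},$$

$$\gamma=\alpha\beta\le1,\qquad\omega=A_{12}A_{21},\qquad\nu=|\omega|/\gamma .$$

For a valid pattern, let $\varphi=\varphi_1\varphi_2$, $N=A-\mathrm{diag}(\varphi_1,\varphi_2)$ and $x=T(c,t)/\delta$. Property 3 and (2) give

$$B\begin{pmatrix}T(c,a_2)&T(t,a_2)\\T(c,a_1)&T(t,a_1)\end{pmatrix}=-\delta N, \qquad (8)$$

$$x\,b_1b_2=(Nc)(Nt)-2\varphi\,\hat c\,\hat t. \qquad (9)$$

The coefficients of $\hat c^2$, $\hat t^2$ and $\hat c\,\hat t$ in (9) read

$$N_{11}A_{12}=xB_{11}B_{12},\qquad N_{22}A_{21}=xB_{21}B_{22},\qquad N_{11}N_{22}+\omega-2\varphi=x(P+P'). \qquad (10)$$

A **class** is the set of the valid patterns with a given $(\varphi_1,\varphi_2)$. We regard $T$ as a $4\times4$ matrix and write $T^\circ$ for this matrix with its diagonal replaced by zeros. By (8) and (9), $T^\circ/\delta$ is constant on each class.

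Finally, let

$$Q_0=T(c,t)T(a_1,a_2),\qquad Q_1=T(c,a_2)T(t,a_1),\qquad Q_2=T(c,a_1)T(t,a_2),$$

and let $\Lambda=2\delta^2\varphi/D$. The probability of the pattern is

$$|\lambda|^2=\gamma^2|\delta|^2=\tfrac12\gamma\,|D|\,|\Lambda|. \qquad (11)$$

**Property 5**

Every valid pattern satisfies

$$Q_0-Q_1-Q_2=-\Lambda\Pi,\qquad Q_1-Q_2=\frac{\delta^2\det N}{D},\qquad T(c,a_2)T(t,a_2)=-\frac{\Lambda B_{12}B_{22}}{D},$$

and

$$\det T^\circ=(Q_0-Q_1-Q_2)^2-4Q_1Q_2=\Lambda^2 .$$

**Proof.**

The second identity is the determinant of (8). By (8), equation (9) can be written

$$Q_0\,b_1b_2=(Wc)(Wt)-2\delta^2\varphi\,\hat c\,\hat t .$$

Inverting $B$ gives

$$D^2\,\hat c\,\hat t=-B_{12}B_{22}\,b_1^2+(P+P')\,b_1b_2-B_{11}B_{21}\,b_2^2 .$$

The coefficients of $b_1b_2$ and $b_1^2$ give the first and third identities. The coefficient of $b_2^2$ gives $T(c,a_1)T(t,a_1)=-\Lambda B_{11}B_{21}/D$. So $Q_1Q_2=\Lambda^2PP'/D^2$.

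The expression of $\det T^\circ$ in terms of the $Q_i$ holds for any symmetric $4\times4$ matrix with zero diagonal. Its value is $\Lambda^2(\Pi^2-4PP'/D^2)=\Lambda^2$.

□

## 5. Upper Bounds for Fixed Circuits

This section concerns circuits of type (b). Matrix norms are Frobenius norms.

### 5.1. A Bound for All the Classes Together

**Property 6**

Suppose that, for a fixed pair $i\ne j$ and some $\theta>0$, every valid pattern satisfies $|Q_i-Q_j|\ge\theta|\Lambda|$. Then

$$p\le\frac{\gamma(1-\gamma\nu)}{8\theta}.$$

**Proof.**

The differences $Q_0-Q_1$, $Q_0-Q_2$ and $Q_1-Q_2$ are the minors of $T$ on $(c,a_1)\times(t,a_2)$, $(c,a_2)\times(t,a_1)$ and $(c,t)\times(a_2,a_1)$. We apply Property 2, Hadamard's inequality, $|D|\le\|b_1\|\|b_2\|$ and (3):

$$|D|\sum|Q_i-Q_j|\le\tfrac14\sqrt{G_{cc}G_{tt}}\le\tfrac14\left(1-\tfrac12\|A\|^2\right)\le\tfrac14(1-\gamma\nu).$$

Equation (11) concludes.

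□

### 5.2. Bounds for One Class

**Property 7**

Let $R$ be any matrix with four columns, and let $G=R^\dagger R$ have eigenvalues $g_i$. Let $T=R^ThR$, where $h$ is symmetric and $\|h\|^2=2$. For every $\kappa>\max g_i^2$,

$$|\det T^\circ|^{1/2}\le\frac{\kappa^2}{8\prod_i(\kappa-g_i^2)^{1/4}} .$$

**Proof.**

Let $M=T^{\circ\dagger}T^\circ$, and let a bar denote complex conjugation. We have

$$\mathrm{tr}\,M=\langle T^\circ,T\rangle=\langle\bar RT^\circ R^\dagger,h\rangle\le\sqrt2\,\|\bar RT^\circ R^\dagger\| .$$

Since $\bar GT^\circ$ is the transpose of $T^\circ G$,

$$\|\bar RT^\circ R^\dagger\|^2=\langle\bar GT^\circ,T^\circ G\rangle\le\|T^\circ G\|^2=\mathrm{tr}(G^2M).$$

So

$$\mathrm{tr}\big((\kappa-G^2)M\big)\le\kappa\,\mathrm{tr}\,M-\tfrac12(\mathrm{tr}\,M)^2\le\tfrac12\kappa^2 .$$

By the arithmetic–geometric mean inequality, the left side is at least $4\big(\det(\kappa-G^2)\det M\big)^{1/4}$.

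□

**Property 8**

The total probability $p_C$ of a class satisfies

$$\text{(i)}\quad p_C<0.1041,\qquad\qquad\text{(ii)}\quad p_C\le\tfrac3{16}\,\gamma(1-\gamma\nu).$$

**Proof.**

Let $\Delta=\sum_{\mu\in C}|\delta_\mu|^2$ and $T=\Delta^{-1/2}\sum_{\mu\in C}\bar\delta_\mu T_\mu$. The coefficients form a unit vector, so $T=R^ThR$ with $h$ symmetric and $\|h\|^2=2$. Also $T^\circ=\sqrt\Delta\;T_\mu^\circ/\delta_\mu$ for any $\mu\in C$. Property 5 then gives

$$p_C=\gamma^2\Delta=\tfrac12\gamma\,|D|\,|\det T^\circ|^{1/2}. \qquad (12)$$

By (7), $0\le G\le Id$, and the eigenvalue $1$ has multiplicity at least two.

*Proof of (i).* Let $\Sigma=\mathrm{diag}(1/\sqrt2,1/\sqrt2,1,1)$, and let $g_1\ge\dots\ge g_4$ be the eigenvalues of $\Sigma G\Sigma$. They are also those of $G^{1/2}\Sigma^2G^{1/2}\ge G/2$, so $g_2\ge1/2$. Moreover

$$Id-\Sigma G\Sigma=J^\dagger J,\qquad J=\begin{pmatrix}Id/\sqrt2&0\\A/\sqrt2&B\end{pmatrix}.$$

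Hence $|D|=2\prod_i(1-g_i)^{1/2}$, and $g_1<1$.

Replacing $R$ by $R\Sigma$ divides $|\det T^\circ|^{1/2}$ by two. Property 7 for $R\Sigma$, with $\kappa=g_1$, and (12) give

$$p_C\le\frac{\kappa^2}4\prod_{i=1}^4\left(\frac{(1-g_i)^2}{\kappa-g_i^2}\right)^{1/4}.$$

The function $(1-g)^2/(\kappa-g^2)$ decreases on $[0,\kappa]$, because its derivative has the sign of $g-\kappa$. We evaluate it at $\kappa$, $1/2$, $0$ and $0$:

$$p_C\le\frac14\left(\frac{\kappa^5(1-\kappa)}{4\kappa-1}\right)^{1/4}.$$

On $[1/2,1)$ the logarithmic derivative of the fraction has the sign of $-20\kappa^2+22\kappa-5$. The maximum is at $\kappa=(11+\sqrt{21})/20$, where the fraction is $0.02996\ldots<0.03$. So $p_C<0.03^{1/4}/4<0.1041$.

*Proof of (ii).* Let $k=1-\gamma\nu$, and let $1,1,g_3,g_4$ now be the eigenvalues of $G$. By (7),

$$0\le g_3+g_4=2-\|A\|^2-\|B\|^2\le2(k-|D|).$$

If $|D|\le3k/4$, Property 7 with $\kappa=2$ gives $|\det T^\circ|^{1/2}\le1/2$.

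Otherwise $3k/4<|D|\le k$, and $g_3+g_4\le1/2$. For $\kappa=3/2$ we then have

$$\prod_i(\kappa-g_i^2)\ge\frac14\cdot\frac32\cdot\frac54>\left(\frac34\right)^4,$$

and Property 7 gives $|\det T^\circ|^{1/2}\le3/8$.

In both cases $|D|\,|\det T^\circ|^{1/2}\le3k/8$, and (12) concludes.

□

**Proof of Theorem 3.**

A circuit of type (a) has $p\le1/16$. In a circuit of type (b), the patterns accepted without correction have proportional operators. By Property 3 they lie in one class, and Property 8(i) applies.

□

### 5.3. Circuits with Two Classes

**Property 9**

Suppose that $PP'\neq0$ and $\omega\ne0$. Then there are at most two classes. If there are two and $\nu\le3/4$, then, after exchanging $a_1$ and $a_2$ if necessary, every valid pattern satisfies

$$|Q_0-Q_1|\ge\frac{5\sqrt{1-\nu}-1}{4}\,|\Lambda| .$$

**Proof.**

*Step 1. Number of classes.* Let $\ell_1=B_{11}B_{12}/A_{12}$, $\ell_2=B_{21}B_{22}/A_{21}$ and $\ell=\ell_1\ell_2=PP'/\omega\ne0$. By (10),

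$$\varphi_i=A_{ii}-x\ell_i,\qquad x^2\ell+\omega-2\varphi_1\varphi_2=x(P+P'). \qquad (13)$$

So $x$ determines the class, and $x$ solves a quadratic equation with leading coefficient $-\ell$. There are at most two classes.

Exchanging $a_1$ and $a_2$ changes the sign of $\Pi$, so we may assume $\mathrm{Re}\,\Pi\ge0$.

*Step 2. An expression for $Q_0-Q_1$.* Fix one class. Let $q_i=Q_i/\Lambda$ and $m=\Pi-2x\ell/D$. Using (13),

$$(m^2-1)D^2=4\ell\left(\omega-x(P+P')+x^2\ell\right)=8\varphi\ell. \qquad (14)$$

In particular $m^2\neq1$. We have $q_0=xD/(2\varphi)$ and $\Pi^2-1=4PP'/D^2$. So (14) gives

$$q_0=\frac{2(\Pi-m)}{m^2-1},\qquad \Pi^2-1=\frac{\omega\,(m^2-1)}{2\varphi}. \qquad (15)$$

Property 5 and (13) give

$$q_1+q_2=q_0+\Pi,\qquad q_1-q_2=\frac{x^2\ell-\omega}{2\varphi}=-1-mq_0 .$$

Eliminating $q_2$ and using (15),

$$q_0-q_1+1=\frac{(1+m)q_0+3-\Pi}{2}=\frac{(\Pi-1)(3-m)}{2(m-1)}=\frac{\omega}{\varphi}\cdot\frac{(3-m)(1+m)}{4(1+\Pi)}. \qquad (16)$$

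*Step 3. The second class restricts $m$.* Let the other class correspond to $x+\eta$, with $\eta\neq0$. Subtracting the two equations (13) and dividing by $\eta$ gives

$$mD=2(\ell_1\varphi_2+\ell_2\varphi_1)-\eta\ell. \qquad (17)$$

By Property 3, $\varphi_i-\eta\ell_i$ has the same modulus as $\varphi_i$. We write it as $\varphi_ie^{-2i\theta_i}$, so that

$$\eta\ell_i=2i\varphi_ie^{-i\theta_i}\sin\theta_i .$$

Let $\Theta=\theta_1+\theta_2$ and $s=\sin\theta_1\sin\theta_2\ne0$. Equations (17) and (14) become

$$\eta mD=4i\varphi e^{-i\Theta}(\sin\Theta+is),\qquad\eta^2(m^2-1)D^2=-32\varphi^2s\,e^{-i\Theta}.$$

Subtracting the second equation from the square of the first gives $\eta^2D^2=-16\varphi^2e^{-2i\Theta}\varpi^2$, where $\varpi>0$ is defined by

$$\varpi^2=(\sin\Theta+is)^2-2se^{i\Theta}=\sin^2\theta_1\cos^2\theta_2+\cos^2\theta_1\sin^2\theta_2+s^2 .$$

Therefore

$$m=\pm\frac{\sin\Theta+is}{\varpi},\qquad|m^2-1|=\frac{2|s|}{\varpi^2}.$$

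We have $\sin^2\Theta\le2\varpi^2$ and $\varpi^2=\sin^2\theta_1+\sin^2\theta_2-s^2\ge2|s|-s^2\ge|s|$. So

$$|m^2-1|\le2,\qquad|\mathrm{Im}\,m|\le1,\qquad|\mathrm{Re}\,m|\le\sqrt2 .$$

Write $\mathrm{Re}\,m=1+y$, so that $y^2\le6$. Then

$$|(3-m)(1+m)|^2\le\big((2-y)^2+1\big)\big((2+y)^2+1\big)=25-6y^2+y^4\le25 .$$

*Step 4. Conclusion.* By (15), $|\Pi^2-1|\le\nu$. Let $w=|1+\Pi|$, which is at least $1$. Then $2-w\le|1-\Pi|\le\nu/w$, so $w\ge1+\sqrt{1-\nu}$. By (16),

$$|q_0-q_1+1|\le\frac{5\nu}{4(1+\sqrt{1-\nu})}=\frac54\left(1-\sqrt{1-\nu}\right).$$

The triangle inequality gives the result. The argument applies to each of the two classes.

□

### 5.4. Optimality of the Value 1/8

**Proof of Theorem 2.**

Property 4 covers the circuits of type (a). For type (b) there are three cases.

*Case 1: $PP'=0$.* After exchanging the auxiliary photons or the qubits if necessary, $B_{12}=0$. Then $B_{11}\ne0$, and (8) gives $B_{11}T(t,a_2)=-\delta A_{12}$. Property 5 gives $T(c,a_2)T(t,a_2)=0$.

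- If $A_{12}=0$, every valid pattern has $T(t,a_2)=0$. So $Q_2=0$ and $|Q_0-Q_1|=|\Lambda|$.
- If $A_{12}\neq0$, every valid pattern has $T(c,a_2)=0$. So $Q_1=0$ and $|Q_0-Q_2|=|\Lambda|$.

Property 6 with $\theta=1$ gives $p\le1/8$.

*Case 2: $PP'\ne0$ and $\omega=0$.* By (10), every valid pattern has $x=0$. So $Q_0=0$ and $|Q_1-Q_2|=|\Lambda|$. Property 6 again gives $p\le1/8$.

*Case 3: $PP'\neq0$ and $\omega\neq0$.* If there is one class, Property 8(i) gives $p<1/8$. Otherwise there are two classes. We use $\gamma(1-\gamma\nu)\le1/(4\nu)$.

If $\nu\ge3/4$, Property 8(ii) gives

$$p\le\frac38\gamma(1-\gamma\nu)\le\frac{3}{32\nu}\le\frac18 .$$

If $\nu\le3/4$, let $z=\sqrt{1-\nu}\in[1/2,1]$. By Properties 6 and 9, it is enough to show that $\gamma(1-\gamma\nu)\le(5z-1)/4$.

- For $\nu\le1/2$, the left side increases with $\gamma\le1$, so it is at most $z^2$. The inequality $z^2\le(5z-1)/4$ holds on $[1/4,1]$.
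- For $1/2\le\nu\le3/4$, it is enough that $(5z-1)(1-z^2)\ge1$ on $[1/2,1/\sqrt2]$. This function is concave there, and its values at the endpoints are $9/8$ and $(5/\sqrt2-1)/2>1$.

So $p\le1/8$ in all cases. The circuit of section 3.2 with $n=1$ attains this value.

□

### *5.5. Summary*

Table 1 compares the earlier results with those obtained here.

**Table 1. Heralded CNOT with two auxiliary single photons**

| Circuit | Best earlier gate known to us | This work |
|---|---|---|
| Fixed, without correction | $2/27\simeq0.074$ (Knill, 2002) | Upper bound $0.1041$ |
| Fixed, with corrections | $1/8$ (Bao et al., 2007) | The optimum is exactly $1/8$ |
| One round of switching | $1/8$ | Gate with $(3-\sqrt3)/8\simeq0.158$ |
| Repeated switching | $1/8$ | Gates approaching $1/4-(\ln3)/16\simeq0.181$ |

## 6. Conclusion

With two auxiliary single photons, the optimal success probability of a heralded CNOT in a fixed interferometer is exactly $1/8$. Additional modes, detectors, accepted patterns or single-qubit corrections cannot raise it. Reconfiguring the circuit after the first detected photon does raise it: by more than 26% with one round of switching, and by about 45% in the limit. The limiting value is about 2.45 times that of Knill's gate.

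The switched gate requires photon-number-resolving detectors, delay lines and fast switches, and its probability was computed for ideal components. Two questions remain open. Without correction, the optimum lies between $2/27$ and $0.1041$, and we have not proved that Knill's value is optimal. We also do not claim that the gate of Theorem 1 is optimal among switched circuits.

# Appendix: Components of the 5/32 gate

Take $n=2$ and $\sigma_1=1/2$, so that the first round uses symmetric beam splitters. Suppose that it counts exactly one photon, in detector $(\varepsilon,\zeta)$. Then

$$A_0=\frac1{2\sqrt2},\qquad B_0=\frac{3\varepsilon}4,\qquad d^2=\frac38,\qquad\cos\chi=\frac18,\qquad\eta=\frac23 .$$

**Recombination, on each side**

1. Combine what remains of $m_j$ with $o_j$, using the coefficients $1/\sqrt3$ and $\sqrt{2/3}$. The merged mode has the row $(0,\sqrt3/2)$, and the other port is empty.
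2. If $\varepsilon=-1$, apply $PS(\pi)$ to the merged mode.
3. Apply the following beam splitter to what remains of the qubit rail and to the merged mode. Its first port is the output rail and its second port is the probe.

$$BS_H\left(\frac{2\pi}3\right)=\frac12\begin{pmatrix}1&\sqrt3\\\sqrt3&-1\end{pmatrix}$$

**Second detection**

The two probes are sent to three detectors by the isometry

$$\frac13\begin{pmatrix}2&2\zeta e^{i\chi}\\2&2\zeta e^{-i\chi}\\1&-\zeta\end{pmatrix}.$$

The gate succeeds if exactly one photon is counted, in one of the first two detectors.

**Table 2. Contributions to the success probability**

| Photons counted in round 1 | Photons counted afterwards | Probability of success |
|---|---|---|
| 2 | 0 | $1/32$ |
| 1 | 1 | $3/32$ |
| 0 | 2 | $1/32$ |

Without the recombination, the middle line would be $2/32$, which gives back the total $1/8$ of the fixed gate.
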